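# The tight time–message trade-off for gossip in the random phone call model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the gossip problem, each of $n$ nodes starts with a rumor and must learn all the others by calling random neighbors. We determine the optimal number of rounds, up to a constant factor, for every budget of $mn$ calls with $m$ at least a constant. The result holds on the complete graph and on $G(n,p)$ for all $pn\ge\log^{1+\varepsilon}n$, and the answer does not depend on $p$. In particular, $O(n)$ calls suffice, and with that budget the optimal time is $\Theta(\log n\cdot\log\log n\cdot\log^* n)$. The best previous polylogarithmic-time protocols used $O(n\log n/\log\log n)$ calls.

## 1. Introduction

### 1.1 The model

We use the random phone call model [4, 7] with the cost measure of Berenbrink, Czyzowicz, Elsässer and Gąsieniec [1] and of Elsässer and Kaaser [6].

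The network is $G\sim G(n,p)$ on $V=\{1,\dots,n\}$. The case $p=1$ is the complete graph. Each node knows $n$, $p$ and its own identifier. It has private coins and unlimited memory, and it learns about $G$ only through calls.

In each synchronous round, a node either stays silent or calls a uniformly random neighbor. It cannot choose whom to call, and it answers all incoming calls. Packets have unlimited size, so we assume that each end of a call learns everything the other end knew at the start of the round.

Rumors are tokens that travel only along calls. Gossip is complete when every node holds every rumor. The cost is the number of calls. Counting opened channels plus packets, as in [1, 6], changes this by a factor of at most three.

Let $T^*(n,p,m)$ be the least $T$ for which some protocol completes gossip within $T$ rounds and $mn$ calls with probability at least $1-n^{-1/3}$. The probability includes the choice of $G$. Logarithms are to base 2, and $\log^{(k)}$ is the $k$-fold iterated logarithm.

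### 1.2 Previous results

Push–pull completes gossip in $O(\log n)$ rounds with $O(n\log n)$ calls. For the complete graph, Berenbrink et al. [1] proved that $O(\log n)$ rounds require $\Omega(n\log n)$ calls. They also gave two slower protocols:

- $O(n\log n/\log\log n)$ calls in $O(\log^2 n/\log\log n)$ rounds;
- $O(n\log\log n)$ calls in $O(\sqrt n)$ rounds.

Elsässer and Kaaser [6] asked whether the density of the network affects this trade-off. They extended the first protocol to random graphs of degree at least $\log^{2+\varepsilon}n$, and concluded that there seems to be no significant difference. The trade-off itself remained undetermined at every density.

Fast protocols with fewer messages are known in stronger models, where a node can choose to contact an earlier partner again [1, 3, 6]. Chen and Pandurangan [3] give an $\Omega(n\log n)$ message bound for aggregation regardless of time. As noted in [6], it concerns a weaker model than the present one.

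### 1.3 The new result

Put
$$\kappa(n,m)=\min\{k\ge1:\ \log^{(k)}n\le m\}.$$

**Theorem.** For every $\varepsilon\in(0,1]$ there is a constant $m_0$ such that, for all large $n$, all $p$ with $\log^{1+\varepsilon}n\le pn\le n$, and all $m\ge m_0$,
$$T^*(n,p,m)=\Theta\!\left(\log n\cdot\log\Bigl(2+\frac{\log n}{m}\Bigr)\cdot\kappa(n,m)\right).$$
The implied constants depend only on $\varepsilon$. The lower bound holds even if the protocol may fail with probability $1/\log n$.

| Calls | Best previous time | Optimal time |
|---|---|---|
| $O(n\log n/\log\log n)$ | $O(\log^2n/\log\log n)$ [1, 6] | $\Theta(\log n\,\log\log\log n)$ |
| $O(n\log\log n)$ | $O(\sqrt n)$, complete graph [1] | $\Theta(\log n\,\log\log n)$ |
| $O(n)$ | none known to us | $\Theta(\log n\,\log\log n\,\log^*n)$ |

The theorem answers the density question of [6] for all protocols and all budgets $m\ge m_0$, over a wider range of degrees. It also shows that extra time saves calls exponentially. For $\tau$ between a large constant and a small multiple of $\log\log n$, the optimal number of calls for $\tau\log n$ rounds is $2^{-\Theta(\tau)}\,n\log n$.

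### 1.4 Ideas of the proof

Suppose only a fraction $a$ of the nodes is active. A fraction $a$ of their calls then reach another active node, and each such collision produces a packet of twice the size. We keep only the collided packets and replicate them for $\log(1/a)$ rounds. Each doubling thus takes $O(\log(1/a))$ rounds and $O(an)$ calls. Taking $a\approx m/\log n$ gives the first two factors in the theorem. Section 4 shows that even a central scheduler cannot merge information faster.

When $m$ is very small, one pass of this process misses some rumors. Their owners must find this out and try again with more copies. The number of copies grows as a tower, as in parallel load balancing [8], so $\kappa$ passes suffice. Section 5 shows that the factor $\kappa$ is necessary. In less time than a pass takes, nodes know too little to tell which rumors have been unlucky.

### 1.5 Notation

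Throughout, $n$ is large and
$$L=\log n,\qquad d=p(n-1),\qquad \eta=L^{-\varepsilon/3},\qquad T_0=\lceil L^{1+\varepsilon/2}\rceil,\qquad \Delta=10T_0 .$$
Note that $\Delta/d=o(\eta)$. The bound in the theorem is $o(T_0)$, so we only consider the first $T_0$ rounds.

A probability is *negligible* if it is $n^{-\omega(1)}$. We apply Chernoff bounds also to sums of indicators whose conditional probabilities are bounded, by the usual stochastic domination.

## 2. Calls in a random graph are almost uniform

Expose the calls one at a time, ordered by round and then by caller. The *history* consists of the coins tossed and the calls exposed so far. A pair of nodes is *used* if an exposed call joins them. The following lemma is in the spirit of [5, Lemma 1].

**Lemma 1.** Let the callers of each round be any function of the history. Except with negligible probability, the following holds at every step. Every node lies in at most $\Delta$ used pairs, and the next caller $v$ satisfies, for every $w\ne v$,
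$$\frac{1-\eta}{n-1}\le\Pr[v\text{ calls }w\mid\text{history}]\le
\begin{cases}(1+\eta)/(n-1)&\text{if }vw\text{ is unused},\\ 2/d&\text{if }vw\text{ is used}.\end{cases}\tag{1}$$

*Proof.* Let $\mathcal G$ be the event that all degrees lie in $(1\pm\eta/10)d$. Its complement has negligible probability, because $\eta^2d=\omega(L)$. By Doob's maximal inequality, except with negligible probability, $\Pr[\mathcal G^c\mid\text{history}]\le n^{-10}$ at every step.

Given $G\in\mathcal G$, sample in advance a potential call for every node and round. A node receives at most $2T_0$ of these in expectation. A Chernoff bound gives the claim about $\Delta$.

For a used pair, the probability in (1) is $\mathbb E[1/\deg v\mid\text{history}]$, which lies in $[1/(n-1),\,2/d]$.

Now let $vw$ be unused. For a graph containing all used pairs, the likelihood of the history is proportional to $\prod_u\deg(u)^{-k_u}$, where $k_u\le T_0$ counts the calls made by $u$. Condition also on the presence or absence of every edge other than $vw$, and let $D_v,D_w$ be the degrees without $vw$. The edge $vw$ is then present with probability
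$$\psi=\frac{p\Lambda}{1-p+p\Lambda}\in[p\Lambda,\,p],\qquad
\Lambda=\Bigl(\frac{D_v}{D_v+1}\Bigr)^{k_v}\Bigl(\frac{D_w}{D_w+1}\Bigr)^{k_w}.$$
With conditional probability at least $1-n^{-10}$ we have $D_v,D_w\in(1\pm\eta/9)d$, and then $\Lambda=1-O(T_0/d)=1-o(\eta)$. The probability in (1) is therefore
$$\mathbb E[\psi/(D_v+1)\mid\text{history}]=(1\pm\eta/2)\,p/d\pm n^{-10}.$$
Since $p/d=1/(n-1)$, this proves (1). ∎

If the conclusion of Lemma 1 ever fails, we declare a *breakdown* and make all later targets uniform on $V\setminus\{v\}$. This changes all probabilities negligibly, and now (1) always holds.

By the lower bound in (1), the process can be generated as follows. For each node $v$ and round $t$, independently, draw an *ideal target* $\omega(v,t)$ uniformly from $V\setminus\{v\}$ and a flag that is set with probability $\eta$. These variables are independent of each other and of the coins. An unflagged call is *clean* and goes to its ideal target. A flagged call gets its target from the residual conditional distribution.

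## 3. The protocol

In this section $1\le m\le L$, and we aim for $O(mn)$ calls. An *item* is any piece of information, and its *holders* are the nodes that know it. The protocol uses two subroutines.

### 3.1 Harvests

The first subroutine collects and then spreads, as the protocols of [1, 6] do. Let $1/L\le\delta\le1$ and $h=\lceil400L/\delta\rceil$.

**Harvest($\delta$).** Each node independently becomes a *collector* with probability $\delta/h$. Every collector calls in each of the next $2h$ rounds.

**Lemma 2.** Given any earlier history, each of the following holds with probability $1-O(n^{-5})$.

(a) The harvest makes at most $4\delta n$ calls.

(b) In each half of the harvest, the clean calls reach at least $\delta n/16$ distinct nodes.

(c) Every collector reaches at least $h/2$ distinct nodes in the second half.

(d) A given item with $x\ge h/2$ holders ends with at least $\min(Lx,\delta n/16)$ holders.

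*Proof.* Consider $N$ calls whose callers and rounds are fixed in advance, where $h\le N\le n/5$. Each is clean and has a new target with conditional probability at least $3/4$. So the clean ones reach at least $N/2$ distinct nodes, except with probability $e^{-N/8}\le n^{-50}$.

The number of collectors lies in $[\delta n/(2h),\,2\delta n/h]$ except with negligible probability. This gives (a). Taking $N=\lceil\delta n/8\rceil$ gives (b), and taking $N=h$ gives (c).

For (d), let $x'=\min(x,n/h)$. Independently, each node is a collector that makes a clean call to an original holder in the first half with probability at least
$$\frac\delta h\Bigl(1-\bigl(1-\tfrac{x'}{2n}\bigr)^h\Bigr)\ge\frac{\delta x'}{4n}.$$
There are at least $\delta x'/8$ such collectors, except with probability $e^{-\delta x'/32}\le n^{-6}$. Apply the first paragraph to the second-half calls of $\lceil\delta x'/8\rceil$ of them. These calls reach at least $\delta hx'/16\ge\min(Lx,\delta n/16)$ nodes. ∎

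### 3.2 Bursts

Let $r$ be an integer with $10\le r\le2\log L$, and let $a=2^{-r}$.

**Burst($r$).** Each node independently becomes *active* with probability $2a^2$. Then run generations $j=1,\dots,6r$, each consisting of two parts.

1. *Amplification, $r$ rounds.* In each round every active node calls, and every called node becomes active.
2. *Selection, one round.* Every active node calls. If the call is fresh and its target was active at the start of the round, the caller stays active with probability $\theta_j$. All other nodes are inactive after this round.

A call is *fresh* if it is the first call of this burst between its two ends, in the exposure order. The caller can check this at the end of the round. The numbers $\theta_j$ depend only on $n,p,r$ and are chosen in Lemma 3.

Call a burst *regular* if every generation makes at most $5an$ calls and has between $1.97an$ and $2.01an$ active nodes at the start of its selection round.

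We first record how amplification acts. Let $B$ be a set of active nodes at the start of a generation, with $L^3\le|B|\le3a^2n$. Let $B_0=B$, and let $B_{i+1}$ consist of $B_i$ and the targets of its calls in the next round. Except with negligible probability,
$$|B_r|\ge0.99\,|B|/a.\tag{2}$$

Indeed, a call from $B_i$ fails to add a new node with conditional probability at most $\eta+3|B_i|/n$. By a Chernoff bound, $|B_{i+1}|\ge2|B_i|(1-\eta-3|B_i|/n)$. Since $|B_i|\le2^i|B|$, the relative losses sum to at most $r\eta+9a<0.01$.

**Lemma 3.** There are $\theta_1,\dots,\theta_{6r}\in[0.49,0.53]$ for which a burst is regular with probability $1-n^{-1/2+o(1)}$.

*Proof.* The activity pattern of a burst depends only on $G$ and on new randomness. To find its distribution, we may therefore run the burst alone, with an empty history.

*Concentration.* Fix arbitrary values of the $\theta_j$. Let $Y$ be the number of active nodes after $t\le6r(r+1)=O(\log^2L)$ rounds. We claim that $\operatorname{Var}Y\le n^{1+o(1)}$.

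Give each pair of nodes an independent block of variables. It consists of the edge indicator and, for each round and each endpoint, an independent uniform priority in $[0,1]$. The potential call of a node goes along its incident edge of least priority. The coins of each node form one further block.

Let $\Gamma$ be the graph of all potential calls in the $t$ rounds. As in Lemma 1, its maximum degree is at most $L^2$ except with negligible probability.

Resample the block of one pair, obtaining $\Gamma'$. Nothing changes unless the pair lies in $\Gamma\cup\Gamma'$, which by symmetry has probability at most $4t/(n-1)$. In that case, only nodes within distance $t+1$ of the pair in $\Gamma\cup\Gamma'$ can change their activity. There are $L^{O(t)}=n^{o(1)}$ such nodes. Resampling the coins of one node likewise affects $n^{o(1)}$ nodes.

The Efron–Stein inequality [2] bounds $\operatorname{Var}Y$ by half the sum, over all blocks, of the expected squared change under resampling. This proves the claim. By Chebyshev's inequality, $|Y-\mathbb EY|\le n^{3/4}$ with probability $1-n^{-1/2+o(1)}$.

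*Calibration.* We choose the $\theta_j$ in order, so that every generation starts with exactly $2a^2n$ active nodes in expectation. This holds for generation 1. Suppose it holds for generation $j$.

With probability $1-n^{-1/2+o(1)}$, the generation starts with $(2+o(1))a^2n$ active nodes. The active set at most doubles in each round. Together with (2), this shows that the generation makes at most $5an$ calls, and that its active set $A$ at selection satisfies $1.97an\le|A|\le2.01an$.

By (1), each selection call is a fresh call into $A$ with conditional probability $(1+o(1))|A|/n$. The expected number $\nu_j$ of such calls therefore lies in $[3.8a^2n,\ 4.05a^2n]$. The exceptional events contribute only $n^{1/2+o(1)}=o(a^2n)$ to it. Set $\theta_j=2a^2n/\nu_j$. ∎

**Lemma 4.** Suppose an item has $x\ge L^8$ holders at the start of a burst. The probability that the burst is regular and the item ends with fewer than $\min(x/a,\ a^2n/100)$ holders is negligible.

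*Proof.* We discard events of negligible probability throughout. Initially at least $a^2x\ge L^4$ holders are active.

Suppose a generation starts with at least $X$ active holders, where $L^3\le X\le a^2n/100$. By (2), its active set $A$ at selection contains a set $B$ of exactly $\lceil0.99X/a\rceil\le0.01an$ holders. We may assume $|A|\ge1.97an$, since otherwise the burst is not regular. Thus $|A\setminus B|\ge1.96an$.

A caller ends the round as an active holder if it makes a fresh call from $B$ to $A\setminus B$, or from $A\setminus B$ to $B$, and its coin succeeds. Freshness excludes at most $\Delta=o(|B|)$ targets per caller. By (1), the conditional probabilities of these events have fixed lower bounds whose sum is at least
$$(1-o(1))\cdot0.49\cdot\frac{2\,|B|\,|A\setminus B|}{n}\ge(1.9-o(1))X.$$
By a Chernoff bound, the generation ends with at least $1.5X$ active holders.

Iterating, the burst ends with at least $\min(1.5^{6r}a^2x,\ a^2n/100)$ holders. Finally, $1.5^{6r}\ge a^{-3}$. ∎

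### 3.3 The full protocol

Set
$$k=\kappa(n,m),\qquad r=\max\bigl(10,\lceil\log(kL/m)\rceil\bigr),\qquad y_1=m,\qquad y_{i+1}=\min(L,2^{y_i}).$$
Then $y_k=L$, and $y_i\ge i$ for $i<k$.

If $m\ge\sqrt L$, then $k\le2$. Otherwise $2^k=O(2^{\log^*n})=o(\log L)$ and $\log(L/m)\ge\frac12\log L$. In both cases,
$$2^k+r=O\bigl(\log(2+L/m)\bigr).\tag{3}$$

Initially every node is *pending*. For $i=1,\dots,k$, put $\delta_i=2^{-i}$ and $\tau_i=\lceil60y_i/\delta_i\rceil$, and run the following pass.

1. Every pending node calls for $\tau_i$ rounds.
2. Run Harvest($\delta_i$). At half time, each collector creates a *receipt*, an item listing the rumors it holds.
3. Run Harvest($\delta_i$) seven times, then Burst($r$) $\lceil L/r\rceil$ times, then Harvest($\delta_i$) five times.
4. Every pending node calls for $\tau_i$ rounds. It stops being pending if it then holds a receipt listing its own rumor.

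After the last pass, run Harvest(1) twice. Then, for $100L$ rounds, every node that still holds fewer than $n$ rumors calls. This last step is the standard pull phase [7, 9].

**Proposition 5.** With probability $1-n^{-1/2+o(1)}$, this protocol completes gossip with $O(mn)$ calls. It takes $O(kL\log(2+L/m))$ rounds.

*Proof.* A pass takes $O(2^kL+rL)$ rounds, so the time bound follows from (3).

There are polylogarithmically many subroutine runs and $O(kn)$ rumors and receipts. By a union bound, we may assume that all bursts are regular and that Lemmas 2 and 4 apply to every rumor and receipt.

*Every receipt spreads.* By Lemma 2(c), each receipt of pass $i$ has at least $h/2\ge L$ holders after step 2. Seven harvests raise this to $L^8$. The bursts raise it to $a^2n/100\ge n/L^5$. Five more harvests raise it to $\delta_in/16$. A holder of a receipt also holds every rumor listed on it.

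*Few nodes stay pending.* Let $R$ be the set of targets of clean calls in the first half of step 2. By Lemma 2(b), $|R|\ge\delta_in/16$. The set $R$ is determined by the coins, flags and ideal targets of step 2, so it is independent of those of step 1.

If a pending node makes a clean call into $R$ in step 1, its rumor appears on a receipt. Given $R$, pending nodes fail to do so independently, each with probability at most
$$(1-\delta_i/20)^{\tau_i}\le e^{-3y_i}.$$

Now condition on the history before step 4, and consider a pending node whose rumor is on a receipt. It makes no clean call to a current holder of that receipt with probability at most $e^{-3y_i}$. These events are also independent.

By Chernoff bounds, $O(ne^{-3y_i}+L^2)$ nodes are pending after pass $i$, except with negligible probability. Since $y_k=L$, none is pending after pass $k$, except with probability $O(n^{-3})$.

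*The passes are cheap.* Steps 1 and 4 cost $O(mn)$ calls in the first pass. In the later passes together they cost
$$O\Bigl(\sum_{i<k}(ne^{-3y_i}+L^2)\,2^{y_i}2^i\Bigr)$$
if no $y_{i+1}$ is capped at $L$. The cap replaces the last factor $2^{y_i}$ by $L$. In either case $y_{i+1}\le\min(L,2^{y_i})$ and $i\le y_i$, so the cost is at most
$$O\Bigl(n\sum_{i\ge1}(4/e^3)^{i}+2^kL^3\Bigr)=O(n).$$
The harvests cost $O(\sum_i\delta_in)=O(n)$. The bursts cost $O(k\cdot(L/r)\cdot ran)=O(mn)$.

*The end.* After pass $k$, every rumor has at least $2^{-k}n/16\ge n/(16L)$ holders. The first Harvest(1) raises this to $n/16$.

In the first half of the second Harvest(1), a given collector misses a given rumor with probability at most $(19/20)^{400L}$. So all collectors learn all rumors, except with probability $O(n^{-5})$. By Lemma 2(b), at least $n/16$ nodes then hold all rumors after the second half.

Each call of the pull phase now completes its caller with conditional probability at least $1/20$. With probability $1-O(n^{-5})$, all nodes finish within $100L$ rounds and make at most $40n$ calls in total. ∎

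## 4. Information cannot be merged quickly

For the lower bounds, we enforce the budget from outside. The first round that would take the total above $mn$ calls is cancelled, as are all later rounds. This does not affect any execution that respects the budget.

In this section the callers may be any function of the whole history. Fix the history up to some round, and count time from there. Let $N_t(v)$ be the set of nodes joined to $v$ by a call in round $t$. Define
$$x_v(0)=1,\qquad x_v(t)=x_v(t-1)+\sum_{w\in N_t(v)}x_w(t-1).$$
If time is counted from the start of the protocol, then $v$ holds at most $x_v(t)$ rumors after round $t$.

Let $H$ be the set of pairs used before round $t$, or the empty set if there has been a breakdown. Put
$$\pi(v,w)=\frac5n+\frac4d\,\mathbf 1[vw\in H].$$
Given the history before round $t$, for every $A\subseteq V\setminus\{v\}$,
$$\Pr[A\subseteq N_t(v)]\le\prod_{w\in A}\pi(v,w).\tag{4}$$
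To see this, choose for each pair $vw$ which end makes the first call along it in this round. Apply (1) to these calls in the exposure order, and sum over the $2^{|A|}$ choices.

We have $\sum_w\pi(v,w)\le5+4\Delta/d\le6$, so $\mathbb E\sum_vx_v(t)\le7^tn$. Gossip requires $\sum_vx_v\ge n^2$. Hence every protocol that succeeds with probability at least $1/2$ needs
$$T=\Omega(L).\tag{5}$$

For $1\le m\le c_0L$, where $c_0>0$ is a sufficiently small constant depending on $\varepsilon$, define
$$q=\Bigl\lfloor\frac\varepsilon3\log\frac Lm\Bigr\rfloor,\qquad W=\Bigl\lfloor\frac{qL}{20000}\Bigr\rfloor.$$
We take $c_0$ small enough that $q\ge1200$. Note that $2^q\eta\le1$ and $W=\Theta(L\log(L/m))$.

**Lemma 6.** From any starting history, $\Pr[\max_vx_v(W)\ge n^{1/100}]\le1/n$.

*Proof.* We use a potential that grows like $x^q$ on scales occupied by few nodes and is constant on the other scales.

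*Scales.* Let $I_j=[q^j,q^{j+1})$ and $\ell=\lfloor L/(100\log q)\rfloor$. Call $j\in\{0,\dots,\ell-1\}$ *crowded* if, at some time up to $W$, more than $2^{-q}n$ nodes have their value in $I_j$.

A call changes at most two values. So at most $n+2mn\le3mn$ pairs (node, scale) ever occur. The number of crowded scales is therefore at most
$$3m2^q\le3L\,(L/m)^{-2/3}\le\ell/10,$$
provided $c_0$ is small enough.

Fix a candidate $C\subseteq\{0,\dots,\ell-1\}$ for the set of crowded scales, with $|C|\le\ell/10$. Call $j\in\{0,\dots,\ell-1\}$ *steep* if none of $j,j-1,j-2$ lies in $C$.

Let $f:[1,\infty)\to[1,\infty)$ be the continuous function with $f(1)=1$ that is proportional to $x^q$ on each steep $I_j$ and constant on every other $I_j$. Then $f$ is nondecreasing, and $f(y)\le(y/x)^qf(x)$ for $y\ge x$. At least $0.7\ell$ scales are steep, so
$$f(n^{1/100})\ge q^{0.7q\ell}\ge n^{q/200}.$$
Put $\Phi_t=\sum_vf(x_v(t))$.

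*One round.* Suppose that, before a round, each scale in $\{0,\dots,\ell-1\}\setminus C$ holds at most $2^{-q}n$ nodes. We claim that the round multiplies $\Phi$ by at most $2^{41}$ in conditional expectation. Write $x$ and $x'$ for the values before and after the round.

For a node $u$ with $x_u\in I_j$, let
$$D_u=\{w:x_w\in I_{j-1}\cup I_j\}\quad\text{if }j<\ell\text{ and }j-1,j\notin C,$$
and let $D_u=\emptyset$ otherwise. Then $|D_u|\le2^{1-q}n$. Put $g_u(w)=e+2^q\,\mathbf 1[w\in D_u]$. For all $u$ and $v$,
$$\sum_w\pi(v,w)g_u(w)\le5e+10+\frac{4\Delta}d(e+2^q)\le25.\tag{6}$$

Let $S=N_t(v)\cup\{v\}$, and let $u$ maximize $x$ on $S$, with $x_u\in I_j$. Then
$$f(x'_v)\le f(x_u)\prod_{w\in S\setminus\{u\}}g_u(w).\tag{7}$$
There are three cases.

- If $j\ge\ell$, then $f(x'_v)=f(x_u)$.
- If $j\in C$ or $j-1\in C$, then neither $j$ nor $j+1$ is steep, so $f$ is constant on $[x_u,qx_u]$. Since $x'_v\le|S|x_u$, we get $f(x'_v)/f(x_u)\le\max(1,|S|/q)^q\le e^{|S|-1}$.
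- Otherwise, use $f(x'_v)/f(x_u)\le\prod_{w\in S\setminus\{u\}}(1+x_w/x_u)^q$. A factor with $w\in D_u$ is at most $2^q$. Any other factor has $x_w<x_u/q$ and is at most $e$.

Sum (7) over the possible sets $N_t(v)$ and the possible maximizers $u$, using (4). By (6), $\prod_w(1+\pi(v,w)g_u(w))\le e^{25}$. Hence
$$\mathbb Ef(x'_v)\le e^{25}\Bigl(f(x_v)+\sum_{u\ne v}f(x_u)\,\pi(u,v)\,g_u(v)\Bigr).$$
Sum over $v$ and apply (6) again. The expected growth factor is at most $26e^{25}<2^{41}$, as claimed.

*Conclusion.* If the set of crowded scales equals $C$, then the hypothesis of the claim holds in every round. Setting the potential to zero once that hypothesis fails, we obtain
$$\mathbb E\bigl[\Phi_W\,\mathbf 1[\text{the crowded set is }C]\bigr]\le n\,2^{41W}\le n^{1+q/400}.$$
Apply Markov's inequality and sum over the at most $2^\ell\le n$ sets $C$. The probability in the lemma is at most $n^{2-q/400}\le1/n$. ∎

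## 5. Many passes are necessary

We now use the fact that nodes decide locally. Fix the rumors and all private coins in advance.

The *view* of a node consists of its identifier, its coins and its rumor, together with the following for each past round: the calls it took part in, their directions, and its partners' views at the start of that round. Let $c_t$ be the number of calls in round $t$. A node calls in round $t$ exactly when its view tells it to and $c_t>0$. The second condition accounts for cancelled rounds.

Call a configuration *$s$-scattered* if there are at least $n/s$ rumors whose sets of holders are pairwise disjoint and each have size at most $s$. Write $s^+=2^{2^{2^s}}$.

**Lemma 7.** There is a constant $s_0$ with the following property. Suppose $s\ge\max(m,s_0)$ and $s^+\le\log L$. From any history whose configuration is $s$-scattered, the configuration $W$ rounds later is $s^+$-scattered with probability at least $1/s^+$.

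The difficulty is that the protocol might detect which rumors are spreading slowly and help them. We rule this out by comparing a typical rumor with a "ghost" that observes the execution without affecting it.

*Proof.* Fix the starting history, and number the following rounds $1,\dots,W$. Let $A_1,\dots,A_N$, with $N\ge n/s$, be the disjoint sets of holders. Put
$$b=\lceil e^{5s}\rceil,\qquad\sigma=\lfloor s\rfloor+b,\qquad\rho=e^{-2s},\qquad\alpha=\rho^\sigma/8.$$
For large $s_0$, both $\sigma$ and $s/\alpha$ are at most $s^+\le\log L$.

**Step 1: colors.** Initially the nodes of $A_i$ are *live* with color $i$. A live node $v$ *dies* in a round if it is called, or if it calls a node that also receives another call. If $v$ does not die and calls $z$, then $z$ is live with the color of $v$ after the round. If $z$ was already live, its former life has just ended, because it was called.

A node has at most one color at a time. Let $M_i$ count the calls made by nodes that are live with color $i$ at the start of the round. Then
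$$\sum_iM_i\le mn.\tag{8}$$

Color $i$ is *good* if $M_i<b$ and none of its nodes dies. The holders of rumor $i$ are then exactly the live nodes of color $i$. So good colors have pairwise disjoint sets of holders, each of size at most $\sigma$.

The *outcome* of color $i$ consists of $\min(M_i,b)$ and the indicator that $i$ is good. To determine the outcome, it suffices to follow the color until it has made $b$ calls. Until then it has at most $\sigma$ live nodes.

**Step 2: an automaton for one color.** For a live node $v$ in round $t$, let $z=\omega(v,t)$ and $z'=\omega(z,t)$. The *record* of $v$ has four entries:

- a bit saying whether some caller has ideal target $v$;
- a bit saying whether some caller other than $v$ has ideal target $z$;
- the view of $z$ at the start of the round;
- the view of $z'$ at the start of the round.

In a record, the view of a node $w$ with $x_w(t-1)\ge n^{1/100}$ is replaced by a symbol $\bot$.

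Suppose all calls are clean and no $\bot$ occurs. Then the view of $v$, its record and $c_t$ determine whether $v$ calls and whether it dies. If it survives, they also determine its new view and, if it calls, the new view of $z$.

These rules define a deterministic automaton $\mathcal A_i$. It keeps a list of *particles*, each carrying a view, and starts from the views of $A_i$. In each round it reads $c_t$ and $\sigma$ records, assigns the records to its particles in order of identifier, and ignores the surplus. It stops after $b$ calls or $W$ rounds and outputs an outcome. We extend the rules for calling and for forming views arbitrarily to inconsistent inputs and to $\bot$. The two bits are used only to decide deaths.

We now bound the effect of flagged calls. A flagged call *touches* its caller, its ideal target and its actual target. A touched node $w$ *spoils* its own color, if it is live. If $w$ receives exactly one clean call, it also spoils the color of that caller. Thus each flagged call spoils at most six colors.

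Consider a live node $v$ of an unspoiled color. It is untouched, so its first bit is correct and its call, if any, is clean. Suppose it calls $z$. If $z$ is untouched, the rest of the record is also correct. If $z$ is touched, then $z$ receives at least two clean calls, and $v$ dies both in reality and in the automaton.

The expected number of flagged calls is at most $\eta mn$. By Lemma 6, a $\bot$ occurs with probability at most $1/n$. So, averaged over $i$, the automaton fed with the real records gives the real outcome except with probability at most $6\eta ms+1/n$.

**Step 3: records are almost independent.** Given the history before round $t$, let $\mu_t$ be the following distribution on records. The four entries are independent. Each bit equals 1 with probability $1-e^{-c_t/n}$. Each view is that of a uniformly random node, with the same rule for $\bot$.

For any set $U$ of nodes determined before round $t$, the joint law of their records is within total variation distance $O(|U|^2/n)$ of $\mu_t^{\otimes U}$.

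To check this, first expose the nodes $z$ and $z'$ of every $v\in U$. Up to the stated error, they are independent, uniform, distinct and outside $U$. The bits then depend on the ideal targets of the remaining $c_t-O(|U|)$ callers. Each of these independently hits one of the $2|U|$ nodes $v,z$ with probability $O(|U|/n)$. Replacing each such trial by a Poisson number of hits with the same mean costs $O(|U|^2/n^2)$. The $2|U|$ counts are now independent Poisson variables. Correcting their means to $c_t/n$ costs a further $O(|U|^2/n)$.

Fix any group of $K=\lceil n^{1/10}\rceil$ colors. By coupling round by round, we can construct arrays $Y_{i,t}$ of $\sigma$ records, for $i$ in the group, with the following two properties. Here $\mathcal F_t$ denotes the execution and all arrays before round $t$.

- Given $\mathcal F_t$, the $K$ arrays $Y_{i,t}$ are independent, each with law $\mu_t^{\otimes\sigma}$.
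- Except with probability $O(WK^2\sigma^2/n)\le n^{-1/2}$, each array begins with the real records of its color, for as long as that color has made fewer than $b$ calls.

The coupling does not change the law of the execution.

**Step 4: passing to the ghost.** Given the whole execution and all the $Y_{i,t}$, draw independent arrays $Z_t\sim\mu_t^{\otimes\sigma}$ for $t=1,\dots,W$. Write $c=(c_1,\dots,c_W)$. The *ghost* of color $i$ is the run of $\mathcal A_i$ on $(c,Z_1,\dots,Z_W)$.

We replace the arrays $Y_{i,t}$ by $Z_t$ one round at a time, starting from the last round. The tools are the chain rule for mutual information and Pinsker's inequality, used as in direct-product arguments such as [10]. Put $E_t=(c,Z_{t+1},\dots,Z_W)$.

First, $E_t$ has small entropy. Given the starting history, the view of $v$ at time $t$ is determined by $v$, $t$ and the calls after time 0 that appear in it. By induction on the recursion for $x_v$, there are at most $2(x_v(t)-1)$ such calls. So a record can be described with $O(Ln^{1/100})$ bits, and
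$$H(E_t)=O(W\sigma Ln^{1/100})\le n^{1/50}.$$
The arrays $Y_{i,t}$ of the group are independent given $\mathcal F_t$, so the chain rule gives
$$\sum_iI(Y_{i,t};E_t\mid\mathcal F_t)\le H(E_t)\le n^{1/50}.$$

Given $\mathcal F_t$, the array $Z_t$ has the same law as $Y_{i,t}$ and is independent of $E_t$. Therefore $I(Y_{i,t};E_t\mid\mathcal F_t)$ is exactly the relative entropy of the law of $(\mathcal F_t,Y_{i,t},E_t)$ with respect to the law of $(\mathcal F_t,Z_t,E_t)$. By the inequalities of Pinsker and Jensen, the total variation distance between these laws, averaged over the group, is at most
$$\sqrt{n^{1/50}/K}\le n^{-1/25}.$$

The two inputs
$$(c,Y_{i,1},\dots,Y_{i,t},Z_{t+1},\dots,Z_W)\quad\text{and}\quad(c,Y_{i,1},\dots,Y_{i,t-1},Z_t,\dots,Z_W)$$
are the same function of these two triples, so they obey the same bound.

Sum over $t$, average over all groups, and add the errors from Steps 2 and 3. The law of the ghost does not depend on the group. We conclude that, for a uniformly random color, the real outcome and the ghost outcome are within total variation distance
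$$\xi=6\eta ms+n^{-1}+n^{-1/2}+Wn^{-1/25}\le L^{-\varepsilon/4}.\tag{9}$$

**Step 5: the ghost often stays small.** Condition on the execution and on the random color. In each round, each ghost particle receives its own independent record, whose bits are independent of its views. We may therefore generate the ghost in two stages.

First, ignore deaths and the cap $b$, and generate the whole family tree of particles from the views. Second, draw the bits, and prune the tree at each death.

A particle survives round $t$ with probability at least $e^{-2c_t/n}$. Also $\prod_te^{-2c_t/n}\ge e^{-2m}\ge\rho$. So, given the unpruned tree:

(i) each of its calls remains after pruning with probability at least $\rho$, because its line of ancestors has one particle per round;

(ii) if it has fewer than $b$ calls, then it has at most $\sigma$ particles, and none dies with probability at least $\rho^\sigma$.

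Let $P$ be the overall probability that the unpruned tree has at least $b$ calls. On that event, fix $b$ of its calls. By (i), the expected fraction of them that remains is at least $\rho$. Hence at least $\rho b/2$ remain with probability at least $\rho/2$.

On the other hand, (8) shows that a random real color makes at most $ms\le s^2$ calls on average. Markov's inequality and (9) give
$$\frac\rho2\,P\le\frac{2s^2}{\rho b}+\xi.$$
Thus $P\le4s^2e^{-s}+o(1)\le1/2$, if $s_0$ is large enough.

By (ii), the ghost is good with probability at least $\rho^\sigma/2=4\alpha$. By (9), the expected fraction of good real colors is at least $4\alpha-\xi\ge2\alpha$. So, with probability at least $\alpha\ge1/s^+$, at least $\alpha N\ge n/s^+$ colors are good. The configuration is then $s^+$-scattered. ∎

## 6. Proof of the theorem

**Upper bound.** Let $C$ be such that the protocol of Proposition 5, with parameter $m'$, uses at most $Cm'n$ calls. Run it with $m'=\min(L,m/C)$. For large $m_0$ we have $m/C\ge\log m\ge1$, and hence $\kappa(n,m')\le\kappa(n,m)+1$. Also $\log(2+L/m')=O(\log(2+L/m))$. This gives the stated bound.

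**Lower bound.** Suppose a $T$-round protocol completes gossip within $mn$ calls with probability at least $1-1/L$. Write $\kappa=\kappa(n,m)$.

If $m>c_0L$, the claimed bound is $\Omega(L)$, which is (5).

If $m\le c_0L$, Lemma 6 gives $T>W=\Theta(L\log(2+L/m))$. This proves the claim when $\kappa<6$.

Now let $\kappa\ge6$ and $J=\lfloor(\kappa-3)/3\rfloor$, and take $m_0\ge s_0$. Define $u_0=m$ and $u_{j+1}=u_j^+$. By the minimality of $\kappa$ we have $m<\log^{(\kappa-1)}n$, so
$$u_J<\log^{(\kappa-1-3J)}n\le\log L.$$

The initial configuration is $u_0$-scattered. Apply Lemma 7 to $J$ consecutive intervals of $W$ rounds. Since $u_{j+1}\ge u_j^2$, the configuration after $JW$ rounds is $u_J$-scattered with probability at least
$$\prod_{j=1}^J\frac1{u_j}\ge u_J^{-2}\ge(\log L)^{-2}.$$
This holds for every value of the coins.

Gossip is incomplete in a $u_J$-scattered configuration, and $(\log L)^{-2}$ exceeds $1/L$ by more than the probability of a breakdown. Therefore
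$$T>JW=\Omega\bigl(\kappa L\log(2+L/m)\bigr).\qquad∎$$

**Scope.** As in [1, 6], packets have unlimited size. The protocol uses the values of $n$ and $p$ to set the probabilities $\theta_j$, and we make no claim about fault tolerance. The theorem does not cover bounded packets, nodes that know the graph in advance, or degrees within a factor $\log^{o(1)}n$ of the connectivity threshold.
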